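# A converse to the Lefschetz theorem for all periods at once

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a self-map of a closed manifold of dimension at least 3, we determine exactly which sequences of periodic orbit counts occur in its homotopy class. On a simply connected manifold the Lefschetz theorem is the only restriction. Thus every map is homotopic to one with at most one periodic point, and to one with none exactly when all its iterates have Lefschetz number zero. In general, the complete obstruction to removing all periodic points is a uniform version of the Reidemeister traces of the iterates. Uniformity is necessary: we construct a map whose iterates all have Nielsen number zero, although every homotopic map has orbits of all large periods.

## 1. Introduction

Throughout, $M$ is a closed smooth Riemannian manifold of dimension $m\ge3$, maps are continuous, and $I=[0,1]$. We write $L$ and $N$ for Lefschetz and Nielsen numbers. "Component" means path component.

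### Known results

Wecken [We] proved that $f\colon M\to M$ is homotopic to a map without fixed points if and only if $N(f)=0$, that is, if and only if its Reidemeister trace vanishes. Klein and Williams [KW1] gave a homotopy-theoretic proof, which Ponto [P] extended to maps of pairs.

The best general results for periodic points are due to Jezierski. For each **fixed** $n$, the map $f$ is homotopic to some $g$ with $\operatorname{Fix}(g^n)=\emptyset$ if and only if $N(f^d)=0$ for all $d\mid n$ [J1, J2]. More generally, Jiang's lower bound [Ji] for $\#\operatorname{Fix}(g^n)$ is attained [J3]. Malkiewich and Ponto [MP], answering conjectures from [KW2], assembled the obstructions into one class in topological restriction homology (TR). This class vanishes exactly when all $N(f^n)$ do.

In these theorems $g$ depends on $n$. Removing the points of one period takes a large homotopy, which can create points of higher period, so one cannot pass to a limit. Necessary conditions for having no periodic points at all have been studied extensively; see [GKNS, Ma] and their references. To my knowledge, no general converse was known, even for simply connected manifolds.

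### The invariant

A *step* for $f$ is a pair $(x,\gamma)$, where $\gamma\colon I\to M$ starts at $f(x)$. It is *trivial* if $\gamma$ is constant. Let $E(f)$ be the space of steps, and $E_r(f)$ the compact subspace where $\gamma$ is $r$-Lipschitz. For $K\subset E(f)$, always assumed to contain the trivial steps, the space of *cycles of length $n$* is
$$Z_n(K)=\{(x_i,\gamma_i)_{i\in\mathbb Z/n}\in K^n:\ \gamma_i(1)=x_{i+1}\}.$$
The $x_i$ are the *points* of the cycle. We identify $\operatorname{Fix}(f^n)$ with the set of cycles of trivial steps. The space $Z_n(E(f))$ is the twisted loop space used in [MP], and its components are the Reidemeister classes of $f^n$.

For $r>0$, the components of $Z_n(E_r(f))$ cut $\operatorname{Fix}(f^n)$ into finitely many open and closed sets, since nearby orbits can be joined using short geodesics. The *index* of a component is the fixed point index of $f^n$ on the corresponding set.

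**Definition.** The map $f$ is *uniformly null* if there is an $r>0$ such that, for all $n$, every component of $Z_n(E_r(f))$ has index zero.

The vanishing of all $N(f^n)$ is the same condition with $r$ allowed to depend on $n$.

A *marking* $\mathcal S$ is a family of cycles, finitely many of each length. A cycle is *marked* if it is obtained from a member of $\mathcal S$ by repetition and cyclic rotation. We say $\mathcal S$ *carries $f$ in $K$* if its members are cycles in $K$ and, for every $n$:

- the components of $Z_n(K)$ cut $\operatorname{Fix}(f^n)$ into finitely many open and closed sets;
- every component of nonzero index contains a marked cycle.

### New results

Call a sequence $(k_d)_{d\ge1}$ of nonnegative integers *realizable* for $f$ if a single map homotopic to $f$ has exactly $k_d$ orbits of least period $d$, for every $d$.

**Theorem A.** *A sequence $(k_d)$ is realizable for $f$ if and only if, for some $r>0$, a marking with $k_d$ members of each length $d$ carries $f$ in $E_r(f)$. In particular, $f$ is homotopic to a map without periodic points if and only if it is uniformly null.*

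**Theorem B.** *Let $M$ be connected.*

1. *If $M$ is simply connected, $(k_d)$ is realizable if and only if every $n$ with $L(f^n)\ne0$ has a divisor $d$ with $k_d>0$.*
2. *If $\pi_1M$ is finite, Theorem A holds with $E(f)$ in place of $E_r(f)$, that is, with ordinary Reidemeister classes.*
3. *If $\pi_1M$ is virtually abelian, $f$ is homotopic to a map without periodic points if and only if $N(f^n)=0$ for all $n$.*

Part (1) fails for $C^1$ maps, for which unbounded Lefschetz numbers force infinitely many periodic points [SS].

**Theorem C.** *There is a self-map $F$ of a closed connected manifold such that $N(F^n)=0$ for all $n$, yet every map homotopic to $F$ has orbits of all sufficiently large least periods.*

So the class in TR is a complete obstruction to removing all periodic points when $\pi_1$ is virtually abelian, but not in general.

**Theorem D.**

1. *A map $f$ is a uniform limit of maps without periodic points if and only if, for every $n$, every open and closed subset of $\operatorname{Fix}(f^n)$ has index zero.*
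2. *Let $A\subset M$ be a closed submanifold of dimension at least 3 and codimension at least 2. A map $f\colon(M,A)\to(M,A)$ is homotopic through maps of pairs to one without periodic points if and only if $f$ and $f|_A$ are uniformly null.*

Part (2) is the all-period version of [P, Theorem B], under the same dimension hypotheses.

### Method

We remove low periods by a small homotopy (§4). We then connect the remaining orbits through a compact set of steps that creates no unwanted short loops (§5). Finally we build these connections into the map itself (§3), so that the next homotopy can be as small as we like.

Section 4 is a controlled version of Jezierski's cancelling procedure. Small-scale Nielsen classes of fixed points appear in [B]. Section 3 is inspired by the construction of monotone maps [Wa] and by the successive improvement of control in [BFMW].

## 2. Preliminaries

We use the standard properties of the fixed point index [Ji, Chapter I], in particular:

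**(H)** If $g_\tau$ is a homotopy and $C$ is open and closed in $\{(x,\tau):g_\tau^n(x)=x\}$, then the index of $g_\tau^n$ on the slice $C_\tau$ is independent of $\tau$.

**Lemma 2.1.** *Let $f_\tau$ be a homotopy from $f$ to $g$ with $r_0$-Lipschitz tracks, and let $r>r_0$. For $x\in\operatorname{Fix}(f_\tau^n)$, let $j(x,\tau)$ be the cycle with $x_i=f_\tau^i(x)$ and $\gamma_i(s)=f_{\tau s}(x_i)$. Then every component of $Z_n(E_r(f))$ of nonzero index contains some $j(x,1)$.*

*Proof.* Given nearby pairs $(x,\tau)$ and $(x',\tau')$, interpolate the orbit points by geodesics $x_i(t)$ and the times linearly. Follow the path $s\mapsto f_{\tau(t)s}(x_i(t))$ by a short geodesic to $x_{i+1}(t)$, allotting time in the ratio of $r_0$ to the length of that geodesic. This gives a path in $Z_n(E_r(f))$. So the component of $j(x,\tau)$ is locally constant, and (H) applies. ∎

Any homotopy can be made piecewise geodesic. Taking one cycle $j(x,1)$ for each periodic orbit of $g$ proves necessity in Theorem A.

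### Pseudo-orbits

Let
$$P_n(g,\varepsilon)=\{(x_i)\in M^{\mathbb Z/n}: d(gx_i,x_{i+1})<\varepsilon\}.$$
This is an open set containing $\operatorname{Fix}(g^n)$. We also use markings whose members are such tuples. A marking *$\varepsilon$-carries* $g$ if, for every $n$, each component of $P_n(g,\varepsilon)$ of nonzero index contains a marked tuple. Two markings are *$\eta$-close* if a length-preserving bijection between them moves every point less than $\eta$.

We write $C_n$ for constants depending only on $n$. In arguments about periods at most $n$, the number $\varepsilon$ is smaller than a constant depending only on $M$ and $n$, so that all balls used are convex.

**Lemma 2.2.** *If $\mathcal S$ $\varepsilon$-carries $g$ and $d(g,g')<\varepsilon'$, with $\varepsilon'$ less than the injectivity radius, then $\mathcal S$ $(\varepsilon+2\varepsilon')$-carries $g'$.*

*Proof.* During the geodesic homotopy from $g$ to $g'$, all orbits of period $n$ lie in $P_n(g,\varepsilon+\varepsilon')$. By (H), the components of this set without marked tuples have index zero for $g'$. The set is contained in $P_n(g',\varepsilon+2\varepsilon')$. ∎

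### General position

A subset of a manifold is *thin* if it lies in a countable union of submanifolds of dimension at most 1. "Generic" refers to the strong $C^\infty$ topology. A continuous map can be approximated by generic maps with error tending to zero at infinity. We may therefore make the interior of an arc or square generic while keeping its boundary values.

**Lemma 2.3.** *Let $g$ be smooth with $\operatorname{Fix}(g^j)$ finite for $1\le j\le n$. Let $X$ be a 1-manifold and $S\subset M$ a thin set. A generic $z\colon X\to M$ is an injective immersion missing $S$. For $1\le j\le n$, it is transverse to $g^j$ and satisfies $g^jz(X)\cap z(X)=\emptyset$.*

*Proof.* Apply transversality and multijet transversality [GG, §II.4]. For $t\ne t'$, the equation $g^jz(t)=z(t')$, with $j\ge0$, imposes $m>2$ conditions on two variables. For $t=t'$ and $j\ge1$, it is excluded by avoiding a finite set. ∎

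For such $z$ and $0\le j\le n$, both $\{(y,t):g^j(y)=z(t)\}$ and $g^{-j}z(X)$ are thin.

The elements of a relation $R\subset M\times M$ are its *links*, and a *$g$-link* is a pair $(x,gx)$. A *chain* of length $l$ is a sequence $y_0,\dots,y_l$ with all $(y_i,y_{i+1})\in R$. It is a *loop* if $l\ge1$ and $y_l=y_0$, and a *simple loop* if there are no other repetitions. Every point of a loop lies on a simple loop of no greater length.

**Lemma 2.4.** *Let $R$ be a relation, $J$ a 1-manifold and $a\colon J\to M$ a map. Suppose that*
$$B=\{(y,t)\in M\times J:\text{ some $R$-chain of length $<n$ runs from $y$ to $a(t)$}\}$$
*is thin. Then for generic $h\colon J\times(0,1)\to M$, every simple loop of length at most $n$ in $R\cup\{(a(t),h(t,s))\}$ is a loop of $R$.*

*Proof.* Suppose a simple loop has $k\ge1$ links outside $R$. In cyclic order they are $(a(t_i),h(t_i,s_i))$, where the $t_i$ are distinct and $(h(t_i,s_i),t_{i+1})\in B$.

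In $(J\times(0,1)\times M)^k$, the conditions $(y_i,t_{i+1})\in B$ define a copy of $B^k\times(0,1)^k$. This lies in countably many submanifolds of codimension at least $km$. The $k$-fold graph of $h$ has dimension $2k<km$, so over distinct points it generically misses them. ∎

## 3. Improving the control

For $K\subset E(g)$, put
$$T(K)=\{(x,\gamma(s)):(x,\gamma)\in K,\ s\in I\}.$$
This relation contains the graph of $g$. We give $M\times M$ the maximum metric.

**Proposition 3.1.** *Let $K$ be compact, let $\mathcal S$ carry $g$ in $K$, and let $\delta>0$. Then $g$ is homotopic to a map $g'$ whose graph lies within $\delta$ of $T(K)$ and which is $\delta$-carried by a marking $\delta$-close to $\mathcal S$.*

*Proof.* Let $X,Y$ be spaces with maps $\alpha,\beta$ to $M\times M$. Say that a function $\nu\colon X\to Y$, not necessarily continuous, *tracks paths* if for every path $c$ in $X$ there is a path $c'$ from $\nu c(0)$ to $\nu c(1)$ with
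$$d(\alpha c(t),\beta c'(t))<\delta/4\quad\text{for all }t.$$
By subdividing $c$, the following local condition suffices: each $x\in X$ has a neighbourhood in which any two points have $\nu$-images joined by a path that $\beta$ maps into the $\delta/8$-ball about $\alpha(x)$.

**Step 1: replace $K$ by a single homotopy.** Cover $K$ by finitely many open sets $K_a$ of diameter less than $\theta$, and choose $(x_a,\gamma_a)\in K_a$. Let $G$ be the 1-skeleton of the nerve. Since $m\ge3$, we can embed $G$ in $M$ with the star of each vertex $a$ within $2\theta$ of $x_a$.

Let $U_a$ be a small open neighbourhood of the union of $a$ and the closed half-edges at $a$, chosen so that distinct sets $U_a,U_b$ meet only if $a,b$ are adjacent. Take a subordinate partition of unity $\lambda_a$ on $U=\bigcup U_a$. Embed $M$ in a Euclidean space, with neighbourhood retraction $\rho$. For $x\in U$ put
$$\gamma_x(s)=\rho\Big(g(x)+\sum_a\lambda_a(x)\big(\gamma_a(s)-\gamma_a(0)\big)\Big).$$
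For small $\theta$ this is defined, and is uniformly close to $\gamma_a$ when $x\in U_a$. Choose $\mu\colon M\to I$ supported in $U$ and equal to 1 on $G$. Put $H(x,s)=\gamma_x(\mu(x)s)$ for $x\in U$, and $H(x,s)=g(x)$ otherwise. For small $\theta$, the map $\Phi(x,s)=(x,H(x,s))$ has image within $\delta$ of $T(K)$.

Map $K$ to $M\times M$ by $(x,\gamma)\mapsto(x,\gamma(1))$. Define $\nu\colon K\to M\times I$ by sending the trivial step at $x$ to $(x,0)$, and any other step to $(a,1)$ for some $K_a$ containing it.

Every point of $\nu(K_a)$ is joined to $(a,1)$ by a path whose $\Phi$-image stays near $(x_a,\gamma_a(1))$. For a nontrivial step, use an edge of $G$ at height 1. For a trivial step, use a short geodesic at height 0 and then $\{a\}\times I$; in this case $\gamma_a$ is nearly constant. Thus $\nu$ tracks paths when $\theta$ is small.

**Step 2: fold the homotopy into a map.** With $H$ fixed, take the barycentric subdivision of a very fine triangulation of $M$. Let $u\colon M\to I$ be affine on its simplices, with value 0 at the barycentres of the original vertices and edges, and value 1 at all other barycentres. Put
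$$g'(x)=H(x,u(x)).$$

Each $m$-simplex has two vertices with $u=0$ and $m-1\ge2$ vertices with $u=1$. Hence $u$ maps every $m$-simplex, *and each of its facets*, onto $I$. Define $\nu'(x,s)$ to be a point with $u=s$ in an $m$-simplex containing $x$, taking $\nu'(x,u(x))=x$.

Any two $m$-simplices meeting a given small open ball are joined by a sequence of such simplices in which consecutive ones share a facet. We can travel through this sequence along segments on which $u$ is constant, and then adjust $u$ within the last simplex. So, for a fine enough triangulation, $\nu'\colon M\times I\to M$ tracks paths with respect to $\Phi$ and $x\mapsto(x,g'x)$.

**Step 3: compare indices.** Consider the open set
$$O_n=\{(x_i,s_i)\in(M\times I)^{\mathbb Z/n}:d(H(x_i,s_i),x_{i+1})<\delta/2\}.$$
Applied coordinatewise, $\nu$ and $\nu'$ give functions
$$Z_n(K)\to O_n\to P_n(g',\delta).$$
They send components into components, and they commute with repetition and rotation. Let $\mathcal S'$ be the image of $\mathcal S$.

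Put $g_\tau(x)=H(x,\tau u(x))$. An orbit $(x_i)$ of $g_\tau$ of period $n$ determines the point $(x_i,\tau u(x_i))$ of $O_n$. Let $C$ be a component of $O_n$ containing no image of a marked cycle. At $\tau=0$, the orbits in $C$ have total index zero, since $\mathcal S$ carries $g$ in $K$. By (H), the same holds at $\tau=1$.

The orbits of $g'$ in a component $D$ of $P_n(g',\delta)$ are exactly those belonging to components $C$ with $\nu'(C)\subset D$. If $D$ contains no marked tuple, all these $C$ have index zero, and hence so does $D$. ∎

## 4. Removing low periods

**Lemma 4.1.** *Let $g$ be smooth, and let $F$ be a finite set containing all its periodic points of period at most $p$. Suppose given finitely many disjoint pairs of nondegenerate orbits $(x_i),(y_i)$ of least period $p$. Assume that the two orbits in each pair have opposite indices and lie in one component of $P_p(g,\varepsilon)$.*

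*Then there is a map $g'$ with $d(g,g')<2\varepsilon$, equal to $g$ near the other points of $F$, whose periodic points of period at most $p$ are those of $g$ with the pairs removed.*

*Proof.* We describe one pair. Several pairs are treated simultaneously, with all arcs and squares chosen generically together.

Let $(\omega_i(t))$ be a path from $(x_i)$ to $(y_i)$ in $P_p(g,\varepsilon)$, and assume $(x_i)$ has index $(-1)^m$. Choose small disjoint charts centred at the $x_i$ and $y_i$, with orientations corresponding along $\omega_i$. Write $g_i$ for $g$ as a map from the $i$th chart of an orbit to the next.

**Step 1: normal form.** We arrange, by an arbitrarily small change, that near the origins
$$g_i=\mathrm{id}\ \ (i\ne0),\qquad g_0=2\,\mathrm{id}\ \text{ at }x_0,\qquad g_0=\operatorname{diag}(\tfrac12,2,\dots,2)\ \text{ at }y_0.$$

The set of matrix tuples $(A_0,\dots,A_{p-1})$ with a given sign of $\det(1-A_{p-1}\cdots A_0)$ is connected. To see this, first make $A_1,\dots,A_{p-1}$ invertible. These matrices and the total product can then be varied independently. Move them to $A_i=\operatorname{diag}(1,\pm1,1,\dots,1)$ and product $A_0=\operatorname{diag}(c,0,\dots,0)$, with $c=0$ or $2$. Now the entries $\pm1$ can be moved to 1 without changing the product.

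Choose a smooth path $A_i(\tau)$ in this set from the derivatives to the required matrices. Replace $g_i(w)$ by
$$A_i(\tau)w+(1-\tau)\big(g_i(w)-A_i(0)w\big),\qquad \tau=\tau(|w|).$$
Here $\tau$ is smooth, equals 1 near 0, vanishes for $|w|\ge\sigma$, and has derivative at most $\sigma$ in absolute value with respect to $\log|w|$.

The new maps satisfy $|g_i(w)|\le C|w|$, with $C\ge1$ independent of $\sigma$. For small $\sigma$, a new orbit of period at most $p$ must therefore be a $p$-tuple $(w_i)$ in the charts, with $0<|w_i|\le C^p\sigma$ and $|w_i|\le C^p|w_j|$. With $\tau_0=\tau(|w_0|)$, this gives
$$|w_{i+1}-A_i(\tau_0)w_i|=o(1)|w_i|\qquad(\sigma\to0).$$
That is impossible, since the linear maps $(w_i)\mapsto(w_{i+1}-A_i(\tau)w_i)$ form a compact family of isomorphisms. So no new orbit of period at most $p$ appears.

**Step 2: arcs.** By Sard's theorem, almost every open ray from the origin is transverse to $g,\dots,g^p$ in each chart at an $x_i$. Rotate these charts simultaneously so that the positive first axis is such a ray. Let $\Lambda$ be a union of short first-axis segments about all $2p$ origins, lying where $g$ is linear.

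For very small $b>0$, choose arcs $\alpha_i\colon[-b,1+b]\to M$ as follows. For $|t|\le b$, put $\alpha_i(t)=te_1$ in the chart at $x_i$. For $|t-1|\le b$, put $\alpha_i(t)=(t-1)e_1$ in the chart at $y_i$. Join these pieces smoothly by approximations to $\omega_i$. Make the middle parts $b<t<1-b$ generic as in Lemma 2.3, avoiding $F$, $\Lambda$, and the preimages of the rays under $g,\dots,g^p$. We obtain disjoint $C^2$-embedded arcs.

Put $\phi_i(t)=t$ for $i\ne0$, and
$$\phi_0(t)=\phi(t)=\min\{2t,\ t+b/2,\ (1+t)/2\}.$$
We may assume $d(g\alpha_i(t),\alpha_{i+1}\phi_i(t))<\varepsilon$ on $I$. The two points are equal for $t\in I\setminus J_i$, where $J_0=(b/2,1-b)$ and $J_i=(b,1-b)$ for $i\ne0$.

Let $R$ consist of the $g$-links and the *full links* $(\alpha_i(t),\alpha_{i+1}\phi_i(t))$, $t\in I$. Let $W=\bigcup_i\alpha_i((0,1-b))$. Links starting outside $W$ are $g$-links. In a chain of length at most $p$:

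- after a $g$-link from a middle part, the chain misses $W$, by genericity;
- after a $g$-link from $\alpha_0((b/2,b])$, it stays in $\Lambda\setminus W$;
- after a full link leaving $W$, it stays in $\bigcup_i\alpha_i([1-b,1])$.

So such a chain ending in $W$ consists of $g$-links until it first meets $W$, and of full links afterwards.

Since $\phi(t)>t$ on $(0,1)$, all $R$-loops of length at most $p$ are orbits of $g$. Also, a chain of length less than $p$ from $y$ to $\alpha_i(t)$, with $t\in J_i$, forces $g^j(y)=\alpha_{i'}(t')\in W$ for some $j<p$ and $t'\in\{t,\phi^{-1}(t)\}$. By transversality, these pairs $(y,t)$ form a thin set.

**Step 3: make the arcs invariant.** For $t\in\overline{J_i}$, let $h_i(t,\cdot)$ be the short geodesic from $g\alpha_i(t)$ to $\alpha_{i+1}\phi_i(t)$. Perturb the interiors of these squares using Lemma 2.4. In the compact relation
$$R'=R\cup\{(\alpha_i(t),h_i(t,s))\},$$
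every loop of length at most $p$ then lies in $F$.

Fix a small neighbourhood $V$ of $F$ whose closure misses the sets $\alpha_i(\overline{J_i})$. By compactness, any map that equals $g$ on $V$, and whose graph is close enough to $R'$, has the same periodic points of period at most $p$ as $g$. Push $g$ along the squares, cutting off in a narrow neighbourhood of the arcs as in the usual proof of homotopy extension. This gives such a map $\bar g$ with $\bar g\alpha_i=\alpha_{i+1}\phi_i$ on $I$.

Our choice of orientations gives tubular coordinates $(t,v)\in\mathbb R\times\mathbb R^{m-1}$ along each arc that extend the charts at both ends, with $t$ shifted by 1 at $y_i$. Consider the model maps from tube $i$ to tube $i+1$:
$$(t,v)\mapsto(t,v)\quad(i\ne0),\qquad (t,v)\mapsto(\phi(t),2v)\quad(i=0).$$
They agree with $\bar g$ on the arcs $\alpha_i(I)$ and near their ends. After a further arbitrarily small change away from $F$, they agree with $\bar g$ on a neighbourhood of these arcs. This change creates no orbits of period at most $p$.

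**Step 4: cancel.** Take $c>0$ very small and put $\psi(t)=\min\{\phi(t),t-c\}$. Then $\psi=\phi$ outside $(-c,1+2c)$. Choose a function $\lambda(v)\in I$ supported in $|v|\le c$, with $\lambda(0)=1$. On tube 0, replace the map by
$$(t,v)\mapsto\big((1-\lambda(v))\phi(t)+\lambda(v)\psi(t),\ 2v\big).$$

An orbit of period at most $p$ meeting the box $[-c,1+2c]\times\{|v|\le c\}$ passes once through each tube. Thus $v=2v$, so $v=0$ and $\psi(t)=t$, which is impossible. Orbits missing the box are orbits of $\bar g$, and the box meets $F$ only in $x_0$ and $y_0$.

Step 3 changes the map by less than $\varepsilon$, and the other changes can be made arbitrarily small. ∎

For a marking $\mathcal S$, let $S_p$ be the finite set of points of its members of length at most $p$. Call $\mathcal S$ *$n$-separated* if the points of its members of length at most $n$ are all distinct. Let $B_p(\eta)\subset M^p$ be the union of the boxes $\prod_i B(c_i,\eta)$ about the marked $p$-tuples $(c_i)$.

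**Proposition 4.2.** *Suppose $\mathcal S$ is $n$-separated and $\varepsilon$-carries $g$. Let $\eta<\varepsilon$ be so small that $B_p(\eta)\subset P_p(g,\varepsilon)$ for $p\le n$. Then there is a smooth $g'$ with $d(g,g')<C_n\varepsilon$ such that $\operatorname{Fix}(g'^p)$ is a finite subset of $B_p(\eta)$ for all $p\le n$.*

*Proof.* Call a map *pinned* if it is constant, with value $c_{i+1}$, on a small ball about each $c_i\in S_n$. We take these balls disjoint and of radius less than $\eta$. A change of size less than $\varepsilon$ makes $g$ pinned. After each change we enlarge $\varepsilon$ as in Lemma 2.2, which preserves the hypotheses.

A pinned map can be approximated by a smooth pinned map whose periodic orbits are all hyperbolic. If the map is already smooth, the approximation can be $C^1$-close. To see this, apply the Kupka–Smale theorem for endomorphisms [Sh], and restore the constant values on smaller balls by a cutoff. The result contracts the original balls, so only the marked periodic orbits meet them.

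Suppose inductively that $g$ is pinned and $\operatorname{Fix}(g^j)\subset B_j(\eta)$ for $j<p$. The latter condition is open, so we may make the approximation just described. Call an orbit in $\operatorname{Fix}(g^p)\setminus B_p(\eta)$ *bad*. There are finitely many bad orbits, all nondegenerate and of least period $p$.

A component of $P_p(g,\varepsilon)$ without a marked tuple misses $B_p(\eta)$, so all its orbits are bad. The union of its rotations has index zero, and each orbit contributes $\pm p$. These orbits can therefore be paired as in Lemma 4.1.

Each remaining bad orbit lies in the component of a marked tuple $(c_i)$. Choose distinct points $y_i\ne c_i$ in the balls about the $c_i$ on which $g$ is constant. Redefine $g$ on small discs about the $y_i$, with values in the next ball, so that $(y_i)$ becomes a nondegenerate orbit of the opposite index. Use disjoint discs for different bad orbits. Every new periodic orbit stays in the balls, so it is not bad.

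Restore hyperbolicity by a $C^1$-small approximation. The pairs persist and no further bad orbits appear. Lemma 4.1, with $F\supset S_n$, now removes all bad orbits and leaves the map pinned.

After $n$ stages, make one more smooth approximation. Each stage multiplies $\varepsilon$ by a bounded factor, which gives the constant $C_n$. ∎

## 5. Connecting long orbits without making short loops

**Proposition 5.1.** *Let $g$ be smooth, and suppose $\mathcal S$ is $n$-separated and $\varepsilon$-carries $g$. Let $\eta<\varepsilon$. Suppose that, for $p\le n$, the set $\operatorname{Fix}(g^p)$ is finite and*
$$\operatorname{Fix}(g^p)\subset B_p(\eta)\subset P_p(g,\varepsilon).$$
*Then there is a compact $K\subset E(g)$ such that:*

1. *all paths in $K$ have diameter less than $10\varepsilon$;*
2. *for $p\le n$, every loop of length $p$ in $T(K)$ lies within $2\eta$ of $S_p$;*
3. *a marking $\eta$-close to $\mathcal S$ carries $g$ in $K$.*

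*Proof.* **Step 1: a countable graph with arrows.** Let $\theta>0$ be very small, and put
$$\theta_k=2^{-k}\theta,\qquad \kappa_k=\theta_k+\sup\{d(gx,gy):d(x,y)\le\theta_k\}.$$
For each $k\ge0$, choose a finite set $V_k\subset M$ and a function $v_k\colon M\to V_k$ moving points less than $\theta_k$.

We use a finite directed graph of *labels*, with two disjoint parts. One is a wedge of directed circles of lengths $n+1,\dots,2n+1$. It has closed walks of every length greater than $n$, and of no smaller positive length. The other is $S_n$, with arrows $c_i\to c_{i+1}$.

Define two kinds of vertices, each with a base point $v\in M$ and a level.

- *Plain vertices* of level $k$ are the pairs $(v,k)$ with $v\in V_k$. There is an arrow $(v,k)\to(w,k)$ if $d(gv,w)\le\kappa_k$.
- *Labelled vertices* have level 0. They are the pairs $(v,a)$ with $v\in V_0$ and $a$ a label, subject to $d(v,a)<\eta+\theta$ if $a\in S_n$. There is an arrow $(v,a)\to(w,b)$ if $a\to b$ and $d(gv,w)<2\varepsilon$.

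An *edge* is an ordered pair of vertices whose levels differ by at most one and whose base points are within $3\theta_k$. Here $k$, the level of the edge, is the smaller of the two levels. There is an arrow of edges $(u,u')\to(w,w')$ if $u\to w$ and $u'\to w'$. Each level has finitely many vertices, edges and arrows.

**Step 2: realization in $M$.** Choose successively, for each vertex $u$ of level $k$, a point $z_u$ within $\theta_k$ of its base point. Make these points distinct regular values of $g,\dots,g^n$, with $g^j(z_u)\ne z_w$ for all $u,w$ and $1\le j\le n$. Each choice excludes only a null set, since regular values have finite preimages and each $\operatorname{Fix}(g^j)$ is finite.

Realize each edge $e=(u,u')$ of level $k$ by a path $z_e$ from $z_u$ to $z_{u'}$, within $4\theta_k$ of the base point of $u$. Make the interiors generic as in Lemma 2.3, avoiding the countable set $\bigcup_{|j|\le n}g^j(\{z_u\}_u)$.

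The graph is now mapped injectively into $M$. Its image $W$ satisfies $g^j(W)\cap W=\emptyset$ for $1\le j\le n$, and $W^-=\bigcup_{j=0}^ng^{-j}(W)$ is thin.

For each arrow $u\to w$, choose a path $\gamma_{uw}$ from $g(z_u)$ to $z_w$, very close to the short geodesic and with interior missing $W^-$. Let $R$ consist of the $g$-links, the links $(z_u,\gamma_{uw}(s))$, and the links $(z_e(t),z_{e'}(t))$ for arrows $e\to e'$. Call the links $(z_u,z_w)$ and $(z_e(t),z_{e'}(t))$ given by arrows *full*.

After a link from $W$ that is not full, a chain of length at most $n$ never meets $W$ again. So such a chain ending in $W$ consists of $g$-links until it first meets $W$, and of full links afterwards. This has two consequences.

(a) An $R$-loop of length at most $n$ is an orbit of $g$, or follows a closed walk of arrows.

(b) A chain of length less than $n$ from $y$ to $z_e(t)$, with $0<t<1$, forces $g^j(y)=z_{e''}(t)$ for some edge $e''$ and some $j<n$. These pairs $(y,t)$ form a thin set.

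For each arrow $e=(u,u')\to e'=(w,w')$, choose a square $h_{ee'}\colon I^2\to M$ with sides
$$h_{ee'}(t,0)=gz_e(t),\quad h_{ee'}(t,1)=z_{e'}(t),\quad h_{ee'}(0,\cdot)=\gamma_{uw},\quad h_{ee'}(1,\cdot)=\gamma_{u'w'}.$$
By filling in small convex balls, we make the diameters of all paths and squares less than $10\varepsilon$, and tending to zero as the level grows. By (b), we may perturb the interiors as in Lemma 2.4.

Let $K$ consist of the trivial steps, the steps $(z_u,\gamma_{uw})$, and the steps $(z_e(t),h_{ee'}(t,\cdot))$. Each level contributes a compact set, and any sequence of steps with levels tending to infinity has a subsequence converging to a trivial step. So $K$ is compact, and (1) holds.

**Step 3: short loops.** It suffices to prove (2) for simple loops. By Lemma 2.4 and (a), such a loop of length $p\le n$ is either an orbit of $g$, and so lies in $B_p(\eta)$, or lies within $4\theta$ of the base points of a closed walk of $p$ vertices.

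If those vertices are plain, their base points form a pseudo-orbit with errors at most $\kappa_0$. For small $\theta$, compactness puts this tuple in $B_p(\eta)$. If they are labelled, their labels form a closed walk of length $p\le n$, which must be a marked tuple. The base points then lie within $\eta+\theta$ of $S_p$. Taking $5\theta<\eta$ proves (2).

**Step 4: components.** A closed walk of vertices gives a cycle in $K$. A closed walk of edges gives a path between two such cycles. Write $\sim$ for "in the same component of $Z_p(K)$", where $p$ is now arbitrary.

Let $x=(x_i)$ be an orbit of period $p$. For each $k$, the plain vertices $(v_k(x_i),k)$ form a closed walk, and the walks for consecutive $k$ are joined by a closed walk of edges. The resulting paths of cycles converge uniformly to $x$ as $k\to\infty$. Their infinite concatenation joins $x$ to its plain cycle of level 0.

For $x\in P_p(g,\varepsilon)$, call a closed walk of labels $a=(a_i)$ of length $p$ *admissible* if it lies in the wedge, or if it lies in $S_n$ and $d(x_i,a_i)<\eta$ for all $i$. Since we may assume $\kappa_0<\varepsilon$, the vertices $(v_0(x_i),a_i)$ then give a cycle $[x,a]$. The edges of level 0 show that:

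- $[x,a]\sim[x,a']$ for any admissible $a,a'$;
- $[x,a]\sim x$ if $x$ is an orbit;
- the component of $[x,a]$ is locally constant in $x$ wherever $a$ is admissible.

Replace each member $c$ of $\mathcal S$ by $[c,c]$ if its length is at most $n$, and otherwise by $[c,a]$ for some $a$ in the wedge. This moves points less than $2\theta<\eta$.

For $p>n$, a walk in the wedge is admissible everywhere. So all orbits in one component of $P_p(g,\varepsilon)$ lie in one component of $Z_p(K)$, and the latter contains a marked cycle if the former contains a marked tuple. For $p\le n$, there are finitely many orbits. Each orbit $x$ lies in the box about a marked tuple $c$, so $x\sim[x,c]\sim[c,c]$. This proves (3). ∎

## 6. Proofs of Theorems A and D

**Proposition 6.1.** *Suppose $\mathcal S$ is $n$-separated and $\varepsilon$-carries $g$. For every sufficiently small $\eta>0$ there is $\beta>0$ such that, for every sufficiently small $\delta>0$, there are $g'$ and $\mathcal S'$ with these properties:*

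1. *$d(g,g')<C_n\varepsilon$, and $\mathcal S'$ is $2\eta$-close to $\mathcal S$;*
2. *$\mathcal S'$ $\delta$-carries $g'$;*
3. *if $d(h,g')<\beta$ and $p\le n$, every fixed point of $h^p$ is within $3\eta$ of $S_p$.*

*Proof.* Apply Proposition 4.2, Lemma 2.2 and Proposition 5.1. We obtain a map $\bar g$ within $C_n\varepsilon$ of $g$ and a compact set $K\subset E(\bar g)$. By compactness, there is $\beta>0$ such that every loop of length $p\le n$ in the $2\beta$-neighbourhood of $T(K)$ lies within $3\eta$ of $S_p$.

Now apply Proposition 3.1 with $\delta<\min(\beta,\eta)$. The paths in $K$ have diameter at most $C_n\varepsilon$ and $\bar g$ is uniformly continuous, so (1) holds for small $\delta$, after enlarging $C_n$. ∎

The essential point is that $\beta$ is fixed before $\delta$ is chosen.

*Proof of Theorem A.* Necessity was proved in §2. Suppose $\mathcal S$ carries $f$ in $E_r(f)$. Proposition 3.1 gives a map $g_1\simeq f$ that is $\varepsilon_1$-carried by a marking $\mathcal S^1$ with the same numbers $k_d$. Here $\varepsilon_1$ is as small as we like.

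Given $(g_n,\mathcal S^n,\varepsilon_n)$, move finitely many points slightly to make $\mathcal S^n$ $n$-separated. This does not change the component of any marked tuple. Apply Proposition 6.1: choose $\eta_n$, obtain $\beta_n$, and then choose $\varepsilon_{n+1}=\delta$. This produces $g_{n+1}$ and $\mathcal S^{n+1}$.

At each stage, choose these numbers and the separating moves small enough that:

- $\eta_n\to0$, and $\sum_{j>n}C_j\varepsilon_j<\beta_n$ for every $n$;
- the total later movement of each point of $S^n_n$ is finite, and less than one third of the distance between any two points of $S_n^n$.

Then $g_n$ converges uniformly to a map $g\simeq f$. Each member of the marking converges to an orbit of $g$, since $\varepsilon_n\to0$. By the second condition, these orbits are disjoint, and their least periods equal the lengths of the members.

If $g^p(x)=x$, the first condition puts $x$ within $3\eta_n$ of $S_p^n$ for every $n\ge p$. These finite sets converge to the union of the limit orbits of length at most $p$. So $g$ has no other periodic points. ∎

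*Proof of Theorem D.* (1) An open and closed subset of $\operatorname{Fix}(f^n)$ with nonzero index forces periodic points for all nearby maps. If there is no such set, the empty marking $\varepsilon$-carries $f$ for every $\varepsilon$. Run the induction with $g_1=f$ and with $\sum C_n\varepsilon_n$ arbitrarily small.

(2) Necessity follows from Theorem A, which also shows that uniform nullity is a homotopy invariant. For sufficiency, use Theorem A and homotopy extension to arrange that $f|_A$ has no periodic points. Then repeat the proof on $M$ with the empty marking, using only maps equal to $f$ on $A$, and reading "smooth" as "smooth on $M\setminus A$". Three observations justify this.

First, the points of period at most $n$ lie outside a neighbourhood of $A$, uniformly for nearby maps. So smoothing and the Kupka–Smale approximation can be performed off $A$.

Second, since $A$ has codimension at least 2, the graph $G$ of §3, the arcs of §4, and the graph $W$ of §5 can be chosen in $M\setminus A$. The modifications in §§3–4 are then supported off $A$.

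Third, since $A$ is invariant, $g^j$ is smooth on the open set $g^{-j}(M\setminus A)$. All transversality conditions involving $g^j$ concern only this set.

The resulting maps agree on $A$, so the short geodesic homotopies between them, and to their limit, are stationary on $A$. ∎

## 7. Proof of Theorem B

**Lemma 7.1.** *Suppose $\pi=\pi_1M$ is virtually abelian. For each $r$ there is $r'\ge r$, independent of $n$, such that two cycles of $Z_n(E_r(f))$ in the same component of $Z_n(E(f))$ lie in the same component of $Z_n(E_{r'}(f))$.*

*Proof.* The group $\pi$ acts properly and cocompactly by isometries on some $\mathbb R^k$, with a finite-index subgroup $\Lambda$ acting faithfully by translations. Choose an equivariant map $q\colon\widetilde M\to\mathbb R^k$; it is a quasi-isometry.

Let $\tilde f$ be a lift of $f$, inducing $\varphi\colon\pi\to\pi$. The homomorphism $\varphi\colon\Lambda\cap\varphi^{-1}\Lambda\to\Lambda$ extends to a linear map $A$. The function $q\tilde f-Aq$ is invariant under a finite-index subgroup, so it is bounded.

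Lift the two cycles step by step to sequences $\tilde x_0,\dots,\tilde x_n$ and $\tilde y_0,\dots,\tilde y_n$. By lifting a path between the cycles, we can arrange $\tilde x_n=\alpha\tilde x_0$ and $\tilde y_n=\alpha\tilde y_0$ with the same $\alpha\in\pi$. Put
$$\xi_i(t)=(1-t)q\tilde x_i+tq\tilde y_i.$$
Then $\xi_n=\alpha\xi_0$, and $|\xi_{i+1}(t)-A\xi_i(t)|$ is bounded, by convexity. Here and below, bounds are independent of $n$ and of the cycles.

For $0\le i<n$, choose a path $\tilde x_i(t)$ from $\tilde x_i$ to $\tilde y_i$ with $q\tilde x_i(t)$ at bounded distance from $\xi_i(t)$. Put $\tilde x_n(t)=\alpha\tilde x_0(t)$. The distances $d(\tilde f\tilde x_i(t),\tilde x_{i+1}(t))$ are then bounded. So, for a uniform $R\ge r$, these pairs of points are joined by continuous families of $R$-Lipschitz paths over short intervals of $t$.

By simple connectivity, cocompactness and the Arzelà–Ascoli theorem, there is $r'$ such that any two $R$-Lipschitz paths in $\widetilde M$ with the same ends are homotopic rel ends through $r'$-Lipschitz paths. At the ends of the short intervals, pause and use these homotopies to change families. Projecting to $M$ gives the required path of cycles. ∎

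For large $r'$, the lemma shows that the components of $Z_n(E_{r'}(f))$ cut $\operatorname{Fix}(f^n)$ into its ordinary Nielsen classes, for all $n$. This proves (3).

If $\pi$ is finite, every Reidemeister class has a representative in $E_r(f)$ with $r=\operatorname{diam}\widetilde M$. Choosing such representatives turns a marking that carries $f$ in $E(f)$ into one that carries $f$ in $E_{r'}(f)$. The converse is immediate, so (2) follows.

If $\pi$ is trivial, $Z_n(E(f))$ has one component, of index $L(f^n)$. This gives (1). ∎

## 8. Proof of Theorem C

We build a map whose orbits cancel in pairs, but only through extremely long conjugations. The group comes from the familiar device of encoding a counter machine in HNN extensions.

### The group

Take a graph of groups with vertices $P,Q_1,Q_2,Q_3$, each with group $\mathbb Z^3$, and the following edge identifications. All letters range over $\mathbb Z$.

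| Edge | Identification |
|---|---|
| two loops at $P$ | $(k,d,e)\mapsto(k,d+e,e)$ and $(k,d,e)\mapsto(k,d,d+e)$ |
| $P$ to $Q_1$ | $(k,d,0)\mapsto(k,d,d)$ |
| a loop at each $Q_i$ | $(k,d,y)\mapsto(k-d,d,2y)$ |
| $Q_i$ to $Q_{i+1}$, for $i=1,2$ | $(0,d,y)\mapsto(y,d,d)$ |

Take a second copy, with vertices $\bar P,\bar Q_i$. Join $Q_3$ to $\bar Q_3$ by a *middle edge* identifying the two copies of $\{(0,d,y)\}$. Let $G$ be the fundamental group, formed using the unique maximal tree. The corresponding graph of tori is a finite polyhedron $Y$ with $\pi_1Y=G$ and $\chi(Y)=0$.

Let $a_1=(1,1,0)$ and $a_2=(0,0,1)$ in $G_P$, and let $b_1,b_2$ be their copies in $G_{\bar P}$. Fix a word length $|\cdot|$ on $G$.

**Lemma 8.1.**

1. *For $i,j\ge0$, the elements $a_1^ia_2^j$ and $b_1^ib_2^j$ are conjugate.*
2. *There is a constant $C$ such that, for $k\ge1$ and $u=a_1^ka_2$, every $c$ with $c^{-1}uc\in G_{\bar P}$ satisfies $C(|c|+1)\ge2^{2^k}$.*
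3. *This element $u$ is not a proper power.*

*Proof.* A *state* is a vertex together with an element of its group. A *move* applies an edge identification or its inverse. Moves preserve conjugacy classes.

(1) Assume $(i,j)\ne(0,0)$. Put $d=\gcd(i,j)$ and $i=kd$. The loops at $P$ take $(i,i,j)$ to $(kd,d,0)$, which enters $Q_1$ as $(kd,d,d)$. The loop at $Q_1$ takes this to $(0,d,2^kd)$. Repeating at $Q_2$ and $Q_3$, we reach the middle edge group. The mirror element reaches the same element of that group.

(2) If $u$ fixes a vertex $hv$ of the Bass–Serre tree [Se], it determines the state $(v,h^{-1}uh)$. This is well defined because the vertex groups are abelian. States at adjacent fixed vertices differ by a move. If $c^{-1}uc\in G_{\bar P}$, then $u$ fixes the geodesic from $P$ to $c\bar P$, whose length is at most $C(|c|+1)$.

Start at the state $(P;k,k,1)$. Until the middle edge is crossed, the moves stay within the following list, where $j\ge0$:
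$$\begin{aligned}
P&:\ (k,d,e),\quad \gcd(d,e)=1;\\
Q_1&:\ (k-j,1,2^j)\ \text{ or }\ (k+j,-1,-2^j);\\
Q_2&:\ (2^k-j,1,2^j);\\
Q_3&:\ (2^{2^k}-j,1,2^j).
\end{aligned}$$
One enters $Q_3$ at $j=0$, and each move there changes $j$ by one. Crossing the middle edge requires $j=2^{2^k}$.

(3) Any root of $u$ fixes a vertex of the tree. At that vertex, a proper root would make the state of $u$ a proper multiple. But every state reachable from $u$ has $\gcd(d,e)=1$ at $P$ or $\bar P$, and $d=\pm1$ elsewhere. ∎

### The map

Let $X=Y\vee S^2\vee S^3$, with base point $*$. Define $f\colon X\to X$ to be the identity on $Y$. In each $S^l\setminus\{*\}=\mathbb R^l$, choose disjoint discs $D_1,D_2$. On the interior of $D_i$, let $f$ be the inverse of an orientation-preserving contracting diffeomorphism $\mathbb R^l\to\operatorname{int}D_i$. Map an outer collar of $D_i$, from outside to inside, along the loop $a_i$ if $l=2$ and $b_i$ if $l=3$. Map the rest of each sphere to $*$.

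The lift $\tilde f$ that fixes $\widetilde Y$ commutes with $G$. The Nielsen class of $x\in\operatorname{Fix}(f^n)$ is determined by the conjugacy class of the element $w$ with $\tilde f^n\tilde x=w\tilde x$. The set $\operatorname{Fix}(f^n)$ consists of:

- $Y$, with element 1 and index $\chi(Y)=0$;
- for each word $i_1\cdots i_n$ in $\{1,2\}$, one point of $S^2$, with element $a_{i_1}\cdots a_{i_n}$ and index $+1$;
- for each such word, one point of $S^3$, with element $b_{i_1}\cdots b_{i_n}$ and index $-1$.

By Lemma 8.1(1), $N(f^n)=0$ for all $n$.

Embed $X$ in a Euclidean space, and let $M$ be the double of a smooth regular neighbourhood. There are an inclusion $\iota\colon X\to M$ and a retraction $\rho\colon M\to X$. Put $F=\iota f\rho$. By commutativity, $F$ has the same periodic points, indices and Nielsen numbers as $f$.

### Periodic points cannot be removed

Let $\widehat M$ be the $G$-cover pulled back by $\rho$. The lift $\widehat F$ induced by $\tilde f$ commutes with $G$, so it moves points by at most some constant $D$. A cycle in $Z_n(E_r(F))$ lifts to a sequence $\hat x_0,\dots,\hat x_n=w\hat x_0$ with
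$$d(\hat x_0,w\hat x_0)\le n(r+D).$$
Along a lifted path of cycles, $w$ is constant.

Fix $r$. Let $x\in S^2$ be the periodic point with word $1^{n-1}2$, and put $u=a_1^{n-1}a_2$. Its component in $Z_n(E_r(F))$ contains no point of $Y$, since $u\ne1$.

Suppose this component contains one of the periodic points in $S^3$. Follow the lifted path $\hat x_0(t)$ by translates of the base point. We obtain elements $c_0=1,c_1,\dots,c_l$ of $G$ such that the lengths $|c_j^{-1}c_{j+1}|$ are bounded, and the conjugates $u_j=c_j^{-1}uc_j$ satisfy
$$|u_j|\le C'n,\qquad u_l\in G_{\bar P}.$$
The constants are independent of $n$.

There are only exponentially many elements of length at most $C'n$. Deleting the segments between repeated terms of $(u_j)$ therefore gives a conjugator from $u$ into $G_{\bar P}$ of length at most $e^{C''n}$. For large $n$, this contradicts Lemma 8.1(2).

So, for each $r$ and all large $n$, the component of $x$ contains only periodic points of index $+1$, and its index is positive.

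Now let $g\simeq F$. By Lemma 2.1, for a suitable $r$ and all large $n$, this component contains the cycle of a point of $\operatorname{Fix}(g^n)$. If that point had least period less than $n$, its cycle would be a repetition and $u$ would be a proper power. Lemma 8.1(3) excludes this. Hence $g$ has an orbit of least period $n$ for all large $n$. ∎
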